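\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\parP}{\oplus\mathrm{P}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{The parity of three disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"orklund and Husfeldt used permanents to compute, modulo 2, a generating
function for two disjoint paths with prescribed ends in an undirected graph.
We show that this computation does not extend to three paths, by permanents
or by any other method, unless $\mathrm{P}=\parP$.

1. For each fixed $k\ge 3$, the generating function for $k$ disjoint paths is
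$\VNP$-complete in characteristic 2, and $\parP$-complete on unweighted
graphs of maximum degree 4.

2. It is $\parP$-complete to find the parity of the number of spanning
forests with three trees, each containing a prescribed pair of vertices.

3. Six terminals can be paired in 15 ways. A sum of the corresponding
generating functions can be computed in polynomial time if its coefficients
form a word of a certain Hamming code of length 15. Every other sum is
$\parP$-complete.
\end{abstract}

A minor of a matrix is a signed sum over systems of disjoint paths and
cycles. It records where the paths begin and end, but not which beginning
goes with which end. For general matrices there is a good reason for this
loss of information, since the two disjoint paths problem in directed graphs
is NP-complete \cite{FHW}. For symmetric matrices that reason disappears,
since the $k$ disjoint paths problem in undirected graphs is solvable in
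polynomial time for each fixed $k$ \cite{RS}.

In fact, Bj\"orklund and Husfeldt \cite{BH} showed that for a symmetric matrix
and two paths, the pairing of the ends can be recovered modulo 2. They
combined three permanents and used Valiant's observation that a permanent
modulo a fixed power of 2 is not much harder than a determinant
\cite{Valiant:permanent}. The result was the first randomized polynomial-time
algorithm for shortest two disjoint paths. Hirai and Namba \cite{HN} extended
the method to any fixed number of terminals, provided that the terminals form
two classes and each path is only required to have both ends in one class.
These papers leave open whether the method reaches three pairs, or three
classes.

We answer this question in the negative. The obstruction is not a shortage of
identities among permanents, but the complexity of the generating function
itself. The results are as follows.

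\begin{enumerate}
\item The generating function for $k \ge 3$ prescribed pairs is
$\VNP$-complete over every field of characteristic 2, and $\parP$-complete on
unweighted graphs of maximum degree 4. So is the one for three or more
classes of terminals.
\item The parity of the number of spanning forests that realize a prescribed
pairing of $2k$ terminals is easy for $k\le 2$ and $\parP$-complete for
$k\ge 3$.
\item For six terminals there is a dichotomy: of the $2^{15}$ sums of pairing
generating functions, $2^{11}$ are easy and all of the others are
$\parP$-complete.
\end{enumerate}

These are statements about evaluating the whole generating function. The
shortest three disjoint paths problem only needs its lowest term for generic
weights, and we do not determine the complexity of that problem.

The proof rests on a graph with nine vertices. Modulo 2, it transmits three
paths together and does nothing else. A bundle of three paths can therefore
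be made to visit every copy of this graph, which turns a linkage problem into
a Hamiltonian path problem.

Section~\ref{s:paths} contains standard definitions and expansions.
Section~\ref{s:six} recalls the classical geometry of the pairings of six
points and states the theorems. Sections~\ref{s:relay} and \ref{s:hard} are
new. Section~\ref{s:switch} gives a convenient form of the known hardness of
Hamiltonian paths in digraphs of degree two. Section~\ref{s:easy} treats the
easy cases by the methods of \cite{BH,HN}, and Section~\ref{s:history}
discusses related work.

\section{Paths and determinants}
\label{s:paths}

Let $V$ be a finite set of vertices, of which $2k$ are {\em terminals}. Let
$A$ be a symmetric matrix indexed by $V$. We view it as a weighted undirected
graph, with the diagonal entries as the weights of loops. A {\em pairing} of
a set is a partition of it into pairs. If $\pi$ is a pairing of the
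terminals, a {\em $\pi$-linkage} is a set $P$ of $k$ vertex-disjoint paths
whose pairs of ends are the pairs of $\pi$. Write $A^P$ for the product of
the weights of its edges, and $A[V\setminus P]$ for the principal submatrix on
the vertices that it misses. Our subject is the polynomial
\begin{equation}
Z_\pi(A)=\sum_{P} A^P \det A[V\setminus P], \label{e:def}
\end{equation}
where $P$ runs over the $\pi$-linkages. Unless we say otherwise, the entries
of $A$ lie in a commutative ring of characteristic 2. We will use three
descriptions of $Z_\pi$.

First, in the determinant of a symmetric matrix, the terms of a permutation
and its inverse cancel unless the permutation is an involution. Define a
{\em configuration} to be a spanning multigraph in which each component is a
path between two terminals, a doubled edge, or a loop, and each terminal is
the end of a path. Its weight is the product of the weights of its edges and
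loops, with multiplicity. Then $Z_\pi(A)$ is the total weight of the
configurations with pairing $\pi$. If $A$ is the adjacency matrix of a simple
graph, then $Z_\pi(A)$ is the parity of the number of ways to choose a
$\pi$-linkage and a perfect matching of the remaining vertices.

Second, $Z_\pi$ is a determinant when $k\le 1$. If $k=0$ it is $\det A$. If
the terminals are $s$ and $t$, it is the minor of $A$ obtained by deleting row
$t$ and column $s$.

Third, let $L$ be the Laplacian of a graph. A {\em $\pi$-forest} is a spanning
forest with $k$ trees, each containing one pair of $\pi$. Such a forest
consists of a unique $\pi$-linkage $P$ together with a forest rooted at the
vertices of $P$. By the matrix-tree theorem there are $\det L[V\setminus P]$
choices for the latter. Thus $Z_\pi(L)$ is the number of $\pi$-forests
modulo 2.

A {\em statistic} is a function $c$ from the pairings of the terminals to
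$\F_2$. We put
$$Z_c=\sum_\pi c(\pi)Z_\pi.$$
The statistic, and hence $k$, is always fixed while $V$ grows. We call $c$
{\em easy} if $Z_c(A)$ can be computed in polynomial time for symmetric
matrices over $\F_2[t]$, with entries given by their lists of coefficients.
We call $c$ {\em hard} if all three of the following statements hold.

\begin{enumerate}
\item[(H1)] Computing $Z_c$ for adjacency matrices of simple graphs of maximum
degree 4 is $\parP$-complete under many-one reductions.
\item[(H2)] Computing the parity of the number of $\pi$-forests with
$c(\pi)=1$ in a simple graph is $\parP$-complete under many-one reductions.
\item[(H3)] The family of polynomials $Z_c$, in the entries of a generic
symmetric matrix, is $\VNP$-complete under $p$-projections over every field of
characteristic 2.
\end{enumerate}

For shortest-path algorithms one usually takes all loops to have weight 1.
This does not avoid (H1). If $A$ has zero diagonal, then $Z_c(A)$ is the
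coefficient of $t^{|V|-k}$ in $Z_c(I+tA)$, because a configuration with $j$
loops has $|V|-k-j$ other edges.

\section{Six points}
\label{s:six}

A set of six points has 15 pairings. Two distinct pairings $\rho_1$ and
$\rho_2$ determine a third pairing $\rho_3$ in the following way. If they
share a pair, then $\rho_3$ is the remaining pairing with that pair. If they
are disjoint, then their union is a hexagon, and $\rho_3$ consists of its
three long diagonals. We call $\{\rho_1,\rho_2,\rho_3\}$ a {\em line} of the
first or second kind, respectively. A line of the second kind is a partition
of the edges of a $K_{3,3}$ into perfect matchings. With suitable labels,
these are the three even permutations from one side to the other.

For each pairing $\rho$, let
$$T_\rho=\sum_{\pi\cap\rho=\emptyset}\pi$$
be the formal sum, with coefficients in $\F_2$, of the eight pairings that
have no pair in common with $\rho$.

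\begin{lemma} If $\{\rho_1,\rho_2,\rho_3\}$ is a line, then
$T_{\rho_1}+T_{\rho_2}+T_{\rho_3}=0$. \label{l:line}
\end{lemma}

\begin{proof} We check that each pairing $\pi$ meets either one or three
members of the line.

Suppose that the line is of the first kind. If $\pi$ contains the common
pair, then it meets all three members. Otherwise it has exactly one pair
among the other four points, and this pair lies in exactly one member.

Suppose that the line is of the second kind. Then $\pi$ has one or three
edges in the $K_{3,3}$. If it has one, then it meets one member. If it has
three, then it is a permutation. An even permutation meets only itself, while
an odd permutation agrees with each even permutation in one place.
\end{proof}

Define the {\em syndrome} of a statistic $c$ on six terminals to be
$\sum_\pi c(\pi)T_\pi$. Since disjointness is symmetric, the coefficient of
$\rho$ in the syndrome is
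\begin{equation}
\sum_{\pi\cap\rho=\emptyset}c(\pi). \label{e:syndrome}
\end{equation}
By Lemma~\ref{l:line}, the $T_\rho$ are distinct and are the 15 non-zero
vectors of a 4-dimensional space. So the statistics with syndrome zero form a
Hamming code of length 15 and dimension 11.

\begin{lemma} A statistic on six terminals with syndrome zero is a sum of
indicator functions of lines. \label{l:span}
\end{lemma}

\begin{proof} If the support contains two pairings, add the line through them.
This shrinks the support and preserves the syndrome. Eventually the support
has at most one element. It is then empty, because $T_\pi\ne 0$.
\end{proof}

Suppose that $k\ge 3$. If we fix a pairing of $2k-6$ of the terminals, then a
statistic $c$ becomes a statistic on the other six. We call it a
{\em restriction} of $c$.

\begin{theorem} If some restriction of $c$ has non-zero syndrome, then $c$ is
hard. \label{th:hard}
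\end{theorem}

\begin{theorem} A statistic on six terminals is easy if its syndrome is zero,
and hard otherwise. \label{th:six}
\end{theorem}

Given a partition of the terminals into non-empty classes of even size, its
{\em packing statistic} is the indicator function of the pairings in which
every pair lies in one class.

\begin{corollary} A packing statistic with three or more classes is hard. In
particular, the indicator function of a single pairing is hard for every
$k\ge 3$. \label{c:classes}
\end{corollary}

\begin{proof} Choose a pairing in the support, and choose three of its pairs
from three different classes. Fix the other pairs. The resulting restriction
is the indicator function of one pairing $\pi$, so its syndrome is
$T_\pi\ne0$.
\end{proof}

Packing statistics with at most two classes are easy
(Section~\ref{s:easy}), so the corollary is sharp.

\section{The relay}
\label{s:relay}

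A {\em relay} is the following graph. It has three {\em centers}
$z_1,z_2,z_3$ and six {\em ports} $a_1,a_2,a_3,b_1,b_2,b_3$. The ports $a_i$
and $b_i$ have {\em type} $i$. A port of type $i$ is joined to the two centers
$z_j$ with $j\ne i$, by edges of weight 1. In other words, a relay is a
triangle whose sides have been doubled and then subdivided. We write
$$T=T_{\{a_1b_1,\,a_2b_2,\,a_3b_3\}}$$
for the sum of the eight pairings of the ports in which no two ports of the
same type are paired.

\subsection{Cancellation}

When a relay is part of a larger graph, its centers will have no other edges
and no loops. A configuration then meets the twelve edges of the relay in a
multigraph with the following properties: each center has degree 2, each port
has degree at most 2, and each component is a path, a doubled edge, or an
isolated port. We call such a multigraph a {\em state}. A state has a degree
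function $d$ on the ports, and its paths induce a pairing of the ports of
degree 1. The values of $d$ add up to 6. Thus either $d$ is identically 1, or
some port has degree 2.

\begin{lemma} If $d$ is identically 1, then the sum of the pairings of all
states with degree function $d$ is $T$ modulo 2. For any other $d$, each
pairing is induced by an even number of states. \label{l:relay}
\end{lemma}

\begin{proof} Suppose that $d$ is identically 1. A state with pairing $\pi$
assigns to each pair of $\pi$ a common neighbor, using each center once. If no
pair has two ports of the same type, then the pairs have types $\{1,2\}$,
$\{1,3\}$, and $\{2,3\}$, and there is one state. If exactly one pair has two
ports of the same type, then the other two pairs need the same center, and
there is no state. In the remaining case all three pairs have this property,
and there are two states.

Now let $S$ be the set of ports of degree 2, and let $R$ be the set of ports
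of degree 1, so that $2|S|+|R|=6$.

Suppose that $|S|\ge 2$, so that $|R|\le 2$. The states are the configurations
of the subgraph induced by $R$, $S$, and the centers, with $R$ as the set of
terminals. By Section~\ref{s:paths}, their number modulo 2 is a minor of the
adjacency matrix of this subgraph. The minor includes the columns of all
three centers. These columns add up to zero, because every port is adjacent to
two centers and no center is adjacent to a center. So the minor vanishes.

Finally suppose that $S=\{y\}$. By symmetry, $y$ has type 3. Consider the
states with pairing $\{uv,u'v'\}$. Identify each port with the vector in
$\F_2^3$ that records its neighbors. Then $y=(1,1,0)$, and each port $u$
satisfies $u_3=u_1+u_2$. Multiply vectors coordinatewise, and let $p=u\cdot v$
and $q=u'\cdot v'$. The port $y$ lies on a doubled edge, or on the path from
$u$ to $v$, or on the path from $u'$ to $v'$. In each case a state is a
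bijection between the centers and three roles, so the states are counted by a
$3\times 3$ permanent. Modulo 2, the three counts are
\begin{align*}
\per(y,\ p,\ q)&=q_3(p_1+p_2)+p_3(q_1+q_2),\\
\per(u\cdot y,\ v\cdot y,\ q)&=q_3(u_1v_2+u_2v_1)=q_3(p_1+p_2+p_3),\\
\per(u'\cdot y,\ v'\cdot y,\ p)&=p_3(u'_1v'_2+u'_2v'_1)=p_3(q_1+q_2+q_3).
\end{align*}
The second line uses $p_3=(u_1+u_2)(v_1+v_2)$, and the third is similar. The
sum is $2p_3q_3=0$.
\end{proof}

Pairings can be glued. Given a pairing of the ports of each of several relays,
and a matching $M$ of some of the ports, their union consists of paths and
cycles. If there are no cycles, the result is the pairing of the unmatched
ports given by the paths. If there is a cycle, the result is 0. We extend
this operation multilinearly, and we write $\langle M\rangle$ for the result
when each relay carries the sum $T$.

\begin{lemma} Let $G$ be a loopless weighted graph that consists of disjoint
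relays and additional {\em outer} edges between ports. Suppose that all
terminals are ports. Then
$$\sum_\pi Z_\pi(G)\,\pi=\sum_M w(M)\,\langle M\rangle,$$
where $M$ runs over the perfect matchings of the non-terminal ports by outer
edges, and $w(M)$ is the product of the weights of the edges of $M$.
\label{l:glue}
\end{lemma}

\begin{proof} Choose a relay, and group the configurations according to their
multiplicities on all edges other than its twelve. These multiplicities
determine the degree function $d$ of the relay. Whether a state with this
degree function completes them to a configuration, and the resulting pairing
of the terminals, depend only on the pairing that the state induces. All
states have weight 1. By Lemma~\ref{l:relay}, the groups in which $d$ is not
identically 1 contribute zero, and we discard them.

The condition imposed on one relay involves only the edges of that relay, so
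we can repeat the argument for each of the others in turn. In the
configurations that remain, each port has degree 1 inside its relay. The outer
edges therefore miss the terminals and form a perfect matching $M$ of the
other ports. For fixed $M$, the states of each relay contribute $T$ by
Lemma~\ref{l:relay}. A cycle in the gluing is a cycle of length at least 3 in
$G$, which a configuration may not have. Every choice of states without such a
cycle is a configuration.
\end{proof}

\subsection{Composition}

Draw the ports $a_i$ on the left and the ports $b_i$ on the right. Sums of
pairings can then be multiplied by gluing from left to right, with cycles
counting as 0. This is the Brauer algebra \cite{Brauer} on three strands over
$\F_2$ with parameter 0. It contains the group algebra $\F_2[S_3]$, where a
permutation $\sigma$ is the pairing that joins $a_i$ to $b_{\sigma(i)}$. Let
$$\gamma=(1\,2\,3),\qquad s=(1\,2),\qquad \eps=\gamma+\gamma^{-1},\qquad
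\nu=1+s.$$
The element $\eps$ is central in $\F_2[S_3]$. Since $s\gamma s=\gamma^{-1}$,
\begin{equation}
\nu\gamma\nu=\nu\gamma^{-1}\nu=\nu\eps. \label{e:nu}
\end{equation}

Right multiplication by $\sigma$ relabels the right ports, so
$T\sigma=T_\sigma$. The pairings $1,\gamma,\gamma^{-1}$ form a line of the
second kind. The pairings $1,s,\rho_0$ form a line of the first kind, where
$$\rho_0=\{a_1a_2,\ b_1b_2,\ a_3b_3\}.$$
Lemma~\ref{l:line} therefore gives
\begin{equation}
T\eps=T,\qquad T\nu=T_{\rho_0}. \label{e:absorb}
\end{equation}

\begin{lemma} If $g\in\F_2[S_3]$, then $TgT=Tg$. \label{l:compose}
\end{lemma}

\begin{proof} We first claim that gluing two right ports of $T$ to each other
gives 0. By symmetry, let them be $b_1$ and $b_2$. A pairing of the other four
ports arises from the terms of $T$ that are obtained by cutting one of its two
pairs and joining the two ends to $b_1$ and $b_2$. For the pairing
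$\{a_1a_2,a_3b_3\}$, we must cut $a_3b_3$, and both ways of joining are
allowed. For a pairing $\{a_1u,a_2v\}$ with $\{u,v\}=\{a_3,b_3\}$, we may cut
either pair, and then exactly one way of joining is allowed. Each pairing thus
arises twice, which proves the claim.

Two of the eight terms of $T$ are the permutations $\gamma$ and $\gamma^{-1}$.
Each of the other six pairs two left ports. By the claim, those six terms of
the second factor $T$ contribute nothing to $TgT$. Hence
$TgT=Tg\eps=T\eps g=Tg$.
\end{proof}

\begin{lemma} For any $r\ge 0$ and any signs,
$$(T\nu T)\,\gamma^{\pm1}\,(T\nu T)\,\gamma^{\pm1}\cdots
\gamma^{\pm1}\,(T\nu T)=T_{\rho_0},$$
where there are $r$ factors $\gamma^{\pm1}$. \label{l:chain}
\end{lemma}

\begin{proof} By Lemma~\ref{l:compose}, we may delete every $T$ except the
first. By equation~\eqref{e:nu}, what remains is $T\nu\eps^r$. This is
$T_{\rho_0}$ by equation~\eqref{e:absorb} and the centrality of $\eps$.
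\end{proof}

Thus an open chain of relays has the same non-zero value whatever its length.
A closed chain has value 0, since each of its terms contains a cycle.

\section{Switchboards}
\label{s:switch}

A {\em switchboard} has a finite set of {\em nodes}, including a first node
and a last node. Each node has an input and an output. A {\em link} joins an
output to an input. A {\em switch} consists of distinct outputs
$o_1,\ldots,o_m$ and distinct inputs $i_1,\ldots,i_m$, where $m\ge 2$. In
position 0 it has the links $o_j\to i_j$, and in position 1 it has the links
$o_j\to i_{j+1}$, with indices modulo $m$. Equivalently, its two positions are
the two perfect matchings of a single even cycle. The input of the first node
and the output of the last node are unused. Every other input or output
belongs to exactly one switch or to exactly one fixed link.

If there are $n$ switches, then a setting $x\in\{0,1\}^n$ arranges the nodes
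into a path from the first node to the last, and possibly some cycles. The
setting is {\em Hamiltonian} if there are no cycles.

\begin{lemma} Given a 3-CNF formula $\phi$ in $n$ variables, one can construct
in polynomial time a switchboard with $n$ switches in which a setting $x$ is
Hamiltonian if and only if $\phi(x)=1$. \label{l:board}
\end{lemma}

Hamiltonian cycles in digraphs of degree two were shown to be NP-complete by
Plesn\'{\i}k \cite{Plesnik}. We give a proof of the lemma because we need one
switch for each variable. The idea of running Barrington's theorem inside a
cycle factor, with the occurrences of a variable synchronized by an
alternating cycle, appears in H\"orsch et al.\ \cite{Horsch}. We also need the
following classical fact (see \cite{Bertram}).

\begin{lemma} If $K$ is odd, then every even permutation $g$ of $K$ points is
a product of three $K$-cycles, which can be found in polynomial time.
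\label{l:three}
\end{lemma}

\begin{proof} Since a $K$-cycle is even, it is enough to write any even $g$ as
a product of two $K$-cycles. Let $h$ be a $K$-cycle. Then $hg$ has an odd
number of cycles. If it has more than one, choose three points in three
different cycles. For one of the two 3-cycles $\theta$ on these points,
$\theta h$ is again a $K$-cycle. For either of them, $\theta hg$ has two fewer
cycles than $hg$. Replace $h$ by $\theta h$, and continue until $hg$ is a
$K$-cycle. Then $g=h^{-1}(hg)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:board}]
We first show that one switch can control any even permutation $g$ of a set
$J$ of odd size $K\ge 3$. Choose $K$-cycles $h_1,h_2,h_3$ which yield $g$ when
applied in this order. Take nodes $(j,\ell)$ for $j\in J$ and $0\le\ell\le3$.
We call $(j,0)$ an entrance and $(j,3)$ an exit. Position 0 has the links
$$(j,\ell-1)\to(j,\ell),\qquad 1\le\ell\le 3.$$
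For position 1, begin with the links
$$(j,\ell-1)\to(h_\ell(j),\ell),\qquad 1\le\ell\le 3.$$
The two sets of links form three alternating cycles, one for each $\ell$.
Choose one path $p_0\to p_1\to p_2\to p_3$ in the second set, and replace it by
$$p_0\to p_2\to p_1\to p_3.$$
This cyclically permutes the heads of three links, one from each alternating
cycle, so it merges the three cycles into one. The two positions now form a
switch. In both positions the nodes are covered by $K$ paths from entrances to
exits. The path from $(j,0)$ ends at $(j,3)$ in position 0 and at $(g(j),3)$
in position 1.

Next, write $\phi$ as a formula of logarithmic depth. Barrington's theorem
\cite{Barrington} gives, in polynomial time, instructions
$(v_r,\alpha_r,\beta_r)$ for $1\le r\le N$, with $v_r\in\{1,\ldots,n\}$ and
$\alpha_r,\beta_r\in A_5$, that have the following property. Apply, for
$r=1,\ldots,N$ in order, the permutation $\alpha_r$ if $x_{v_r}=0$ and the
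permutation $\beta_r$ if $x_{v_r}=1$. Then the result is a 5-cycle if
$\phi(x)=1$ and the identity if $\phi(x)=0$. (The permutations can be taken to
be even because the construction only multiplies 5-cycles.) By adding trivial
instructions, we may assume that each variable is read an odd number of times.

For the variable $x_i$, let
$$J_i=\{r : v_r=i\}\times\{1,\ldots,5\}.$$
Let $g_i$ act on the block $\{r\}\times\{1,\ldots,5\}$ by the permutation
which, followed by $\alpha_r$, is $\beta_r$. Then $|J_i|$ is odd and $g_i$ is
even, so $g_i$ is controlled by one switch. Add a fixed link from the exit
labelled $(r,a)$ to the entrance labelled $(r+1,\alpha_r(a))$, reading $r+1$
modulo $N$. In the setting $x$, the cycles of nodes correspond to the cycles
of the permutation that the instructions compute. So there is one cycle if
$\phi(x)=1$, and there are five otherwise. Finally, delete one fixed link.
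Declare its head to be the first node and its tail to be the last.
\end{proof}

\section{The hard statistics}
\label{s:hard}

For a 3-CNF formula $\phi$ in $n$ variables, let
$$\Phi(y_1,\ldots,y_n)=\sum_{x:\ \phi(x)=1}\ \prod_{i=1}^n y_i^{x_i}.$$

\begin{theorem} Given $\phi$, one can construct in polynomial time a simple
graph $G$ with maximum degree 4, with edge weights in $\{1,y_1,\ldots,y_n\}$,
and with six terminals $a_1,a_2,a_3,b_1,b_2,b_3$, such that
$$Z_\pi(G)=\begin{cases}\Phi & \text{if } \pi\cap\rho_0=\emptyset,\\
0&\text{otherwise.}\end{cases}$$ \label{th:graph}
\end{theorem}

\begin{proof} Take the switchboard of Lemma~\ref{l:board}. Replace each node
by two relays. Join the right ports $b_1,b_2$ of the first relay to the left
ports $a_1,a_2$ of the second by all four edges, and join $b_3$ of the first
to $a_3$ of the second. These five edges form a {\em connector}. The two
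perfect matchings of a connector are the permutations $1$ and $s$. The input
of the node is now the triple of left ports of its first relay, and the output
is the triple of right ports of its second relay. The terminals are the input
of the first node and the output of the last node.

Give each possible link a {\em twist} $\sigma\in S_3$, and replace the link by
three edges, from port $j$ of its output to port $\sigma(j)$ of its input. In
each switch, one link of position 1 has twist $\gamma^{-1}$. All other links
have twist $\gamma$. In the $i$th switch, one edge of one link of position 1
has weight $y_i$. All other edges have weight 1. Each center has degree 4, and
each port has two edges in its relay and at most two outer edges.

The edges that come from a switch form a threefold cover of its cycle of
links. In one trip around this cycle, we traverse the links of position 1
forward and the equally many links of position 0 backward. The total twist is
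$\gamma^{-2}=\gamma$, a 3-cycle. So the cover is connected, and it is a single
even cycle. It has exactly two perfect matchings, namely the lifts of the two
positions of the switch. It follows that a perfect matching $M$ of the
non-terminal ports is the same as a setting $x$ together with a perfect
matching of each connector. Its weight is $\prod_i y_i^{x_i}$.

Apply Lemma~\ref{l:glue}, and sum over the matchings of the connectors with
$x$ fixed. Each node contributes $T\nu T$, and each link contributes
$\gamma^{\pm1}$. If $x$ is not Hamiltonian, then some of the relays form a
closed chain without terminals, and the sum is 0. If $x$ is Hamiltonian, then
the sum is $T_{\rho_0}$ by Lemma~\ref{l:chain}. Hence
$$\sum_\pi Z_\pi(G)\,\pi=\Phi\cdot T_{\rho_0}.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $c'$ be a restriction of $c$ with non-zero syndrome. By
equation~\eqref{e:syndrome}, there is a pairing $\rho$ of its six terminals
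such that
$$\sum_{\pi\cap\rho=\emptyset}c'(\pi)=1.$$
Identify these terminals with those of the graph $G$ of
Theorem~\ref{th:graph} so that $\rho=\rho_0$. Add each of the $k-3$ fixed
pairs as an isolated edge of weight 1. The resulting graph $G'$ satisfies
\begin{equation}
Z_c(G')=\Phi. \label{e:main}
\end{equation}

If all $y_i=1$, then $\Phi$ is the parity of the number of satisfying
assignments of $\phi$, which is $\parP$-complete. The problem in (H1) lies in
$\parP$ because it counts configurations. This proves (H1).

For (H2), keep $y_i=1$ and join the terminal $a_1$ to every non-terminal
vertex of odd degree. All such vertices are ports, and $a_1$ had no outer
edges, so the new graph $G''$ is simple. The new edges are outer edges at a
terminal. They occur in none of the matchings in Lemma~\ref{l:glue}, so
$Z_c(G'')=Z_c(G')$. Every non-terminal vertex of $G''$ has even degree.
Therefore its Laplacian agrees with its adjacency matrix modulo 2, except
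possibly in the diagonal entries of terminals, which do not occur in
equation~\eqref{e:def}. So $Z_c(G'')$ is the parity of the number of forests
in (H2).

For (H3), the family $Z_c$ lies in $\VNP$ by Valiant's criterion, since its
monomials are the configurations with $c(\pi)=1$ and these can be recognized
in polynomial time. Valiant proved that the Hamiltonian cycle polynomial
$$\mathrm{HC}_m=\sum_{\sigma\text{ an $m$-cycle}}\ \prod_{i=1}^m
y_{i,\sigma(i)}$$
is $\VNP$-complete under $p$-projections over every field
\cite{Valiant:classes,Burgisser}. Take a Boolean circuit of polynomial size
that recognizes the permutation matrices of $m$-cycles. Convert it to a 3-CNF
formula $\phi$ with one auxiliary variable for each gate, so that each
accepted input extends to exactly one satisfying assignment. If the weights of
the auxiliary variables are set to 1, then $\Phi=\mathrm{HC}_m$. By
equation~\eqref{e:main}, $\mathrm{HC}_m$ is a projection of $Z_c$.
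\end{proof}

By the theorem of Valiant and Vazirani \cite{VV}, even a randomized
polynomial-time algorithm for a hard statistic would imply that
$\mathrm{NP}=\mathrm{RP}$.

\section{The easy statistics}
\label{s:easy}

We use the following known result. For fixed $j$, the permanent of a matrix
over $\Z[t]$ can be computed modulo $2^j$ in time polynomial in the size of
the matrix and the degrees of its entries. For integer matrices this is due
to Valiant \cite{Valiant:permanent}. For polynomial entries it is a case of
the corresponding theorem for hafnians \cite{HN}.

Lift $A$ to a symmetric matrix over $\Z[t]$. Let $\widetilde{Z}_\pi$ be
defined as in equation~\eqref{e:def}, with the permanent in place of the
determinant. It reduces to $Z_\pi$ modulo 2. For a set $S$ of $k$ terminals,
let $A_S$ be the matrix obtained by deleting the columns in $S$ and the rows
of the other $k$ terminals. A term of $\per A_S$ consists of $k$ directed
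paths from $S$ to the other terminals and a permutation of the remaining
vertices. Thus
\begin{equation}
\per A_S=\sum_\pi \widetilde{Z}_\pi, \label{e:per}
\end{equation}
where the sum is over the pairings in which each pair has one end in $S$.

\begin{lemma}[Bj\"orklund--Husfeldt, Hirai--Namba] A packing statistic with at
most two classes is easy. \label{l:two}
\end{lemma}

\begin{proof} Let the classes be $X$ and $Y$, where $Y$ may be empty. Consider
$$\sum_S(-1)^{|S\cap Y|+|Y|/2}\per A_S.$$
By equation~\eqref{e:per}, the coefficient of $\widetilde{Z}_\pi$ is a sum
over the $2^k$ ways to choose one end of each pair of $\pi$. If some pair has
one end in each class, then the terms cancel. Otherwise $|S\cap Y|=|Y|/2$ in
every term, and the coefficient is $2^k$. So it suffices to compute the
permanents modulo $2^{k+1}$.
\end{proof}

\begin{lemma} The indicator function of a line of the second kind is easy.
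\label{l:sign}
\end{lemma}

\begin{proof} Label the terminals $s_1,s_2,s_3,t_1,t_2,t_3$ so that the line
consists of the even permutations from the $s_i$ to the $t_i$. Let
$S=\{s_1,s_2,s_3\}$, and let $B$ be the matrix $A_S$ with column $t_i$ renamed
$s_i$. Its rows and columns are then indexed by the same set $U$. For a
permutation $\sigma$ of $U$, let $B^\sigma$ be its term in $\per B$, and let
$\kappa(\sigma)$ be its number of cycles.

The cycles of $\sigma$ that meet $S$ correspond to the cycles of the
permutation $\pi\in S_3$ induced by the three paths. Call a cycle {\em free}
if it misses $S$. Suppose that $\sigma$ has a free cycle of length at least 3.
Among such cycles, reverse the one with the least vertex. This is an
involution without fixed points which preserves $B^\sigma$, $\pi$, and the
lengths of all cycles. So these permutations cancel modulo 2 from each of the
sums below. For the other permutations,
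$$\kappa(\sigma)=\kappa(\pi)+f_1(\sigma)+f_2(\sigma),$$
where $f_j$ is the number of free cycles of length $j$. Moreover $\kappa(\pi)$
is odd exactly when $\pi$ is even. Therefore, modulo 2,
\begin{align*}
\sum_{\pi\text{ even}}Z_\pi
&=\sum_\sigma\bigl(\kappa(\sigma)+f_1(\sigma)+f_2(\sigma)\bigr)B^\sigma\\
&=\frac{\per B-(-1)^{|U|}\det B}{2}
+\sum_{v}A_{vv}\det B[U\setminus\{v\}]
+\sum_{\{u,v\}}A_{uv}^2\det B[U\setminus\{u,v\}],
\end{align*}
where $u$ and $v$ are distinct non-terminal vertices. The right side needs one
permanent modulo 4 and polynomially many determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
The indicator function of a line of the first kind is a packing statistic with
classes of sizes 2 and 4. So all lines are easy by Lemmas~\ref{l:two} and
\ref{l:sign}. By Lemma~\ref{l:span}, every statistic with syndrome zero is
easy. The others are hard by Theorem~\ref{th:hard}.
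\end{proof}

For more than six terminals we have proved only one direction of the
corresponding dichotomy.

\begin{question} If every restriction of $c$ has syndrome zero, is $c$ easy?
\end{question}

\section{Historical note}
\label{s:history}

Valiant's algorithm for permanents modulo powers of 2 appeared in the same
paper as his proof that the permanent is $\#\mathrm{P}$-hard
\cite{Valiant:permanent}. Bj\"orklund and Husfeldt \cite{BH} applied it to
disjoint paths 35 years later, and Bj\"orklund, Husfeldt, and Kaski
\cite{BHK} used the difference between a permanent and a determinant modulo 4
to find shortest even cycles in digraphs. Lemma~\ref{l:sign} is a variation on
the latter argument.

The closest predecessor of our negative results is the paper of Hirai and
Namba \cite{HN}, who discuss the limitations of their reduction from path
packings to hafnians. Theorem~\ref{th:hard} differs in that it applies to any
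algorithm for the generating function.

In planar graphs with all terminals on one face, only non-crossing pairings
occur, and determinants suffice to separate them for any fixed number of
terminals. Kenyon and Wilson \cite{KW} developed this for spanning forests and
for double-dimer configurations, and Datta, Iyer, Kulkarni, and Mukherjee
\cite{DIKM} developed it for shortest disjoint paths.

The 15 pairings of six points are Sylvester's synthemes. Their identification
with the non-zero vectors of $\F_2^4$ is one form of the classical isomorphism
$S_6\cong\mathrm{Sp}(4,2)$. Under this identification, our lines of the first
and second kinds are the isotropic and hyperbolic lines.

\end{document}
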